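# Sharp adaptation to low density regions for arbitrary smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy with which a Hölder density can be estimated at a point depends on its value there. We determine this dependence up to constant factors for anisotropic Hölder classes of every order, and we construct one estimator that attains the optimal adaptive speed, including the exact logarithmic price of adaptation. The previous result was restricted to exponents at most two and lost a factor $(\log n)^{3/2}$. Beyond exponent two the speed changes its form. At a zero of a density with isotropic smoothness $\beta>2$, it is $n^{-2/3}$ in dimension one, $(n\log n)^{-1/2}$ in dimension two, and $n^{-\beta/(2\beta+d-2)}$, before the price of adaptation, in dimension $d\ge3$. We also bound the risk in terms of the derivatives at the point, and show that the minimax rate of support recovery is attained for every $\beta$ without a logarithmic factor.

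## 1. Introduction

A density is easier to estimate where it is small. Patschkowski and Rohde (2016), cited below as PR, quantified this for anisotropic Hölder classes with exponents $\beta_i\le2$. Their Theorem 3.3 gives an adaptive estimator whose risk at $t$ is of order at most
$$
\Big[n^{-\bar\beta/(\bar\beta+1)}\vee\big(p(t)/n\big)^{\bar\beta/(2\bar\beta+1)}\Big](\log n)^{3/2},\qquad \bar\beta=\Big(\sum_i1/\beta_i\Big)^{-1}.\tag{1.1}
$$
Their lower bounds contain no logarithm. For larger exponents they treat points near the support boundary, and they suggest that in general the derivatives have to enter the speed. Ray and Schmidt-Hieber (2016) reach every exponent in a related univariate white noise model, under a flatness condition that makes the derivatives small wherever the function is small. They show by an example that flatness cannot simply be dropped from their bound, and they expect their logarithmic factor to be sharp. The recent work of Bertin and Klutchnikoff (2026) concerns a different local effect, the geometry of a known domain.

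In this article we find the optimal $p(t)$-dependent speed for all exponents, with no flatness condition. A smooth density with $p(t)=x$ can rise to the order $x+|y|^2$ at $t+y$, but not faster. This leads to a single equation for the speed, in which the weight $1/(x+|y|^2)$ replaces $1/x$, and to kernels that follow this weight. For exponents at most two, we improve (1.1) to
$$
\Big(\frac{\log n}{n}\Big)^{\bar\beta/(\bar\beta+1)}\vee\Big(\frac{p(t)\log n}{n}\Big)^{\bar\beta/(2\bar\beta+1)}\tag{1.2}
$$
and prove that this is optimal. In general, the price of adaptation is the logarithm of the ratio between the speed for the true class and the speed for the smoothest class considered. It disappears on whole ranges of exponents above two.

Several tools are borrowed. The comparison of estimators across scales goes back to Lepski (1990), and the selection among anisotropic bandwidths by convolution is that of Goldenshluger and Lepski (2011). That the smoothest class can be exempt from the logarithmic price is known for the classical risk; see Klutchnikoff (2005) and Rebelles (2015). Our adaptive lower bound uses the change of measure of Brown and Low (1996).

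Section 2 fixes notation, and Section 3 contains the pointwise risk bounds. Section 4 treats support recovery. All proofs are in Section 5.

## 2. Preliminaries and notation

Let $X_1,\dots,X_n$, $n\ge2$, be independent with a continuous density $p$ on $\mathbb R^d$, and fix $t\in\mathbb R^d$. We write $|y|=\max_i|y_i|$, and $\lfloor b\rfloor$ for the largest integer strictly below $b$. Inequalities and minima of vectors are taken by component.

For $\beta\in(0,\infty)^d$, the class $\mathscr P(\beta,L)$ consists of the densities such that, for every $y$ and $i$, the function $f(s)=p(y+se_i)$ is $\lfloor\beta_i\rfloor$ times differentiable and
$$
\Big|f(s)-\sum_{k\le\lfloor\beta_i\rfloor}f^{(k)}(0)\frac{s^k}{k!}\Big|\le L|s|^{\beta_i},\qquad s\in\mathbb R.
$$
This is the class of PR. We fix $\beta^*\in(0,\infty)^d$, $L>0$ and $r\ge1$. The range of adaptation is the set of all $\beta$ with $0<\beta\le\beta^*$. The classes increase with $L$, so $L$ need only be an upper bound. Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ depend only on $(d,\beta^*,L,r)$. All densities in these classes are bounded by one constant $M\ge1$ (Lemma 5.1).

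Put $Q(h)=\prod_i[-h_i,h_i]$ and $h_\beta(u)=\big((u\wedge1)^{1/\beta_i}\big)_{i\le d}$. For $m,u>0$ and $x\ge0$, define
$$
V(h,m)=\int_{Q(h)}\frac{dy}{m+|y|^2},\qquad I_\beta(u,x)=u^2\,V\big(h_\beta(u),x+u\big).\tag{2.1}
$$
For $s\ge1$ we have $V(h,sm)\ge V(h,m)/s$. Together with a change of variables, this gives
$$
s\,I_\beta(u,x)\le I_\beta(su,x)\le s^{2+1/\bar\beta}I_\beta(u,x).\tag{2.2}
$$
Hence for every $\varepsilon>0$ the equation
$$
I_\beta(u,x)=\varepsilon
$$
has a unique solution $u=\rho_\beta(x,\varepsilon)$. It increases with $x$ and $\varepsilon$ and decreases with $\beta$. For $s\ge1$,
$$
\rho_\beta(x,s\varepsilon)\le s\rho_\beta(x,\varepsilon),\qquad\rho_\beta(sx,\varepsilon)\le s\rho_\beta(x,\varepsilon).\tag{2.3}
$$
We write $\psi_\beta(x)=\rho_\beta(x,1/n)$, and use the subscript $*$ for $\beta=\beta^*$. Since $I_\beta(u,x)\le2^du$ and $I_\beta(1,x)\ge2^d/(x+2)$,
$$
2^{-d}/n\le\psi_*(x)\le\psi_\beta(x)\le C,\qquad0\le x\le M.\tag{2.4}
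$$

## 3. Sharp risk bounds, adaptation for arbitrary smoothness

### 3.1. Minimax risk at a given value of the density

**Theorem 3.1 (Minimax risk).** *Let $\beta\in(0,\infty)^d$. For all $n\ge2$ and $0<x\le\sup\{p(t):p\in\mathscr P(\beta,L)\}$,*
$$
\inf_T\ \sup_{p\in\mathscr P(\beta,L):\ x/2\le p(t)\le x}\mathbb E_p|T-p(t)|^r\asymp\big(x\wedge\psi_\beta(x)\big)^r,
$$
*with constants depending only on $(d,\beta,L,r)$.*

The speed can be made explicit. In the next statement the constants may depend on $\beta$.

**Proposition 3.2 (Form of the speed).** *Let $0\le x\le M$ and $0<\varepsilon\le1$.*

(i) *If $h_1\ge\dots\ge h_d$, then*
$$
V(h,m)\asymp\begin{cases}h_1\cdots h_d/m,&h_1\le\sqrt m,\\ h_2\cdots h_d/\sqrt m,&h_2\le\sqrt m<h_1,\\ h_3\cdots h_d\,\log\dfrac{e\,h_2}{h_3\vee\sqrt m},&\sqrt m<h_2.\end{cases}
$$
*Empty products equal one, and elsewhere $h_j=0$ for $j>d$.*

(ii) *If all $\beta_i\le2$, then $\rho_\beta(x,\varepsilon)\asymp\varepsilon^{\bar\beta/(\bar\beta+1)}\vee(x\varepsilon)^{\bar\beta/(2\bar\beta+1)}$.*

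(iii) *If all $\beta_i=b>2$, then $\rho_\beta(x,\varepsilon)\asymp(x\varepsilon)^{b/(2b+d)}\vee\rho^\circ$, where $\rho^\circ$ is given by the following table.*

| Dimension | $\rho^\circ$ |
|---|---|
| $d=1$ | $\varepsilon^{2/3}\vee x^{1/4}\varepsilon^{1/2}$ |
| $d=2$ | $\sqrt{\varepsilon/\log(e+R)}$, with $R=\varepsilon^{1/b}/(x+\sqrt\varepsilon)$ |
| $d\ge3$ | $\varepsilon^{b/(2b+d-2)}$ |

Thus (1.1) does not extend to any $\beta$ with a component above two. Indeed, by (i), $x=\psi_\beta(0)$ then exceeds $n^{-\bar\beta/(\bar\beta+1)}$ by a power of $n$. At this value the minimax risk is of order $x$, which is polynomially larger than (1.1).

### 3.2. Adaptation to low density regions

*Construction of the estimator.* Let $\ell=\lceil\max_i\beta_i^*\rceil$. Choose an even polynomial $\kappa$ with $\frac12\int_{-1}^1s^k\kappa(s)\,ds=\mathbf 1\{k=0\}$ for $0\le k\le\ell$. Put
$$
k_h(y)=\mathbf 1_{Q(h)}(y)\prod_i\frac{\kappa(y_i/h_i)}{2h_i},\qquad\kappa_0=\sup_{[-1,1]}|\kappa|^d .
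$$
Our kernels are
$$
K_{h,m}=\frac1{V(h,m)}\int_0^\infty\operatorname{vol}\big(Q(h\wedge s)\big)\,k_{h\wedge s}\,\frac{2s\,ds}{(m+s^2)^2}.
$$
The identity
$$
\int_0^\infty\mathbf 1_{Q(h\wedge s)}(y)\frac{2s\,ds}{(m+s^2)^2}=\frac{\mathbf 1_{Q(h)}(y)}{m+|y|^2}\tag{3.1}
$$
shows that $K_{h,m}$ is a convex mixture of the kernels $k_{h\wedge s}$, and that
$$
|K_{h,m}|\le\kappa_0w_{h,m},\qquad w_{h,m}(y)=\frac{\mathbf 1_{Q(h)}(y)}{V(h,m)\,(m+|y|^2)}.\tag{3.2}
$$
Here $w_{h,m}$ is a probability density.

We first define an estimator $T(u,m)$ that aims at accuracy $u$, given an upper bound $m\ge u$ for $p(t)$. We drop the index $m$ from $K$ and $w$. Set
$$
N=nu^2V(h_*(u),m),\qquad\lambda=(d+r+1)\log(e+N),\qquad v=\frac{\lambda}{nu^2}.\tag{3.3}
$$
Replace the $i$th coordinate of $h_*(u)$ by $s\in(0,h_{*,i}(u)]$, and let $G_i$ be the set of $s$ for which the resulting value of $V(\cdot,m)$ is an integer multiple of $v/d$. With the constant $B$ of Lemma 5.1, define
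$$
\mathcal G=\Big\{h\in\prod_iG_i:V(h,m)\ge v\Big\},\qquad\hat{\mathcal G}=\Big\{h\in\mathcal G:\frac1n\sum_jw_h^2(t-X_j)\le\frac{2B}v\Big\}.
$$
Let $\hat p_h$ and $\hat p_{h,g}$ be the kernel estimators at $t$ with kernels $K_h$ and $K_h*K_g$. Choose $\hat h\in\hat{\mathcal G}$ to minimize
$$
D(h)=\max_{g\in\hat{\mathcal G}}|\hat p_{h,g}-\hat p_g|,
$$
and put $T(u,m)=\hat p_{\hat h}$. If $\hat{\mathcal G}$ is empty, put $T(u,m)=0$.

The final estimator halves the target accuracy repeatedly. Let $u_k=2^{-k}M$, let $k_n$ be the first index with $u_k\le1/n$, and let $C_0\ge1$ be the constant of Lemma 5.2. Start from $\theta_0=0$. For $k=1,\dots,k_n$:

1. Let $m_k$ be the smallest integer power of $2$ that is at least $\theta_{k-1}^++(2C_0+1)u_k$.
2. Let $\theta_k$ be the point of $[\theta_{k-1}-3C_0u_k,\ \theta_{k-1}+3C_0u_k]$ closest to $T(u_k,m_k)$.

Finally, $\hat p_n(t)=\theta_{k_n}^+$.

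*Performance of the estimator.* Define the price of adaptation and the adaptive speed by
$$
\Lambda_\beta(x)=1+\log\frac{\psi_\beta(x)}{\psi_*(x)},\qquad\tilde\psi_\beta(x)=\rho_\beta\Big(x,\frac{\Lambda_\beta(x)}n\Big).
$$
By (2.4), $1\le\Lambda_\beta(x)\le C\log n$ for $x\le M$.

**Theorem 3.3 (Adaptive upper bound).** *For every $\beta^*\in(0,\infty)^d$, $L>0$, $r\ge1$ and $n\ge2$,*
$$
\sup_{0<\beta\le\beta^*}\ \sup_{p\in\mathscr P(\beta,L)}\ \sup_{t\in\mathbb R^d}\ \mathbb E_p\bigg(\frac{|\hat p_n(t)-p(t)|}{\tilde\psi_\beta(p(t))}\bigg)^r\le C.
$$

Where $\Lambda_\beta(x)$ is bounded, $\tilde\psi_\beta(x)\asymp\psi_\beta(x)$ and adaptation costs nothing. Where it is large, the cost cannot be avoided.

**Theorem 3.4 (The price is necessary).** *There are $\eta,c>0$ and $n_0$ with the following property. For $n\ge n_0$, $0<\beta\le\beta^*$ and $0\le x\le\eta$, there exist $p\in\mathscr P(\beta^*,L)$ and $q\in\mathscr P(\beta,L)$ with $q(t)=x$ such that every estimator $T$ satisfies*
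$$
\mathbb E_q|T-q(t)|\ge c\,\tilde\psi_\beta(x)\qquad\text{or}\qquad\frac{\mathbb E_p|T-p(t)|}{\psi_*(p(t))}\ge c\Big(\frac{\psi_\beta(x)}{\psi_*(x)}\Big)^{1/4}.
$$

So an estimator that improves on the order $\tilde\psi_\beta(x)$ loses a factor of order $e^{\Lambda_\beta(x)/4}$ on the smoothest class. This includes $x=0$: an adaptive estimator cannot profit from $p(t)$ being smaller than the speed itself. Theorem 3.4 of PR shows this last effect for $d=1$ and $\beta\le2$, without the logarithm.

**Remark 3.5.** Proposition 3.2 gives the following special cases.

(i) If all $\beta_i\le2$, the risk of $\hat p_n$ is at most of order (1.2). If also $\beta^*_i\le2$ for all $i$, then $\Lambda_\beta(x)\asymp\log n$ for each fixed $\beta\ne\beta^*$, so (1.2) is exact. At $\beta=\beta^*$ there is no logarithm.

(ii) Let $d=1$ and $2<\beta\le\beta^*$. For $x\le n^{-2/(2\beta-1)}$ the price is bounded, and the adaptive speed is $n^{-2/3}\vee x^{1/4}n^{-1/2}$.

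(iii) Let the smoothness be isotropic with $2<b<b^*$. At $x=0$ the adaptive speed is $(n\log n)^{-1/2}$ for $d=2$, and $(\log n/n)^{b/(2b+d-2)}$ for $d\ge3$.

### 3.3. A speed that depends on the derivatives

The preceding speeds are worst cases among densities with a given value at $t$. For isotropic smoothness we can also use the derivatives, as PR suggested.

From here on in Sections 3.3 and 4, $\beta$ and $\beta^*$ are scalars. Let $\mathscr P^{\rm iso}(\beta,L)$ be the class of $\lfloor\beta\rfloor$ times continuously differentiable densities whose Taylor polynomial of that degree at any $z$ has error at most $L\|y-z\|_2^\beta$ at every $y$. The Taylor coefficients are uniformly bounded, because these polynomials are bounded by $M+L$ on a unit ball. Treating $\|y-z\|_2\le1$ and $\|y-z\|_2>1$ separately, we obtain a constant $L'\ge L$ with
$$
\mathscr P^{\rm iso}(\beta,L)\subset\mathscr P^{\rm iso}(\beta',L'),\qquad0<\beta'\le\beta\le\beta^*.\tag{3.4}
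$$
Let $J_\beta(p)=(D^kp(t))_{\|k\|_1<\beta}$ and $H^2(q,q')=\int(\sqrt q-\sqrt{q'})^2$. Define
$$
\Omega_\beta(p,\varepsilon)=\sup\Big\{|q(t)-q'(t)|:\ q,q'\in\mathscr P^{\rm iso}(\beta,L'),\ |J_\beta(q)-J_\beta(p)|\le\tfrac1n,\ H^2(q,q')\le\varepsilon\Big\}.
$$
This is the modulus of Donoho and Liu (1991), localized at the derivatives of $p$ in the spirit of Cai and Low (2015).

**Theorem 3.6 (Derivative-dependent bound).** *There is an estimator $\check p_n(t)$ such that the following hold for all $0<\beta\le\beta^*$ and $p\in\mathscr P^{\rm iso}(\beta,L)$.*

(i) $\big(\mathbb E_p|\check p_n(t)-p(t)|^r\big)^{1/r}\le C\big(\Omega_\beta(p,\log n/n)+1/n\big)$.

(ii) *$\Omega_\beta(p,\log n/n)\le C\log n\cdot\Omega_\beta(p,1/n)$. Moreover, there is a pair $q,q'$ as in the definition of $\Omega_\beta(p,1/n)$ such that every estimator has mean absolute error at least $c\,\Omega_\beta(p,1/n)$ at $q$ or at $q'$.*

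(iii) *Suppose $|D^kp(t)|\le F\,p(t)^{1-\|k\|_1/\beta}$ for all $\|k\|_1<\beta$. Then, for $1/n\le\varepsilon\le1$,*
$$
\Omega_\beta(p,\varepsilon)\le C_F\big[\varepsilon^{\beta/(\beta+d)}\vee(p(t)\varepsilon)^{\beta/(2\beta+d)}\big].
$$

Part (iii) gives (1.2) for every $\beta$ at flat points, including all points of the support boundary. In contrast to Theorems 3.1–3.4, this result is sharp only up to a logarithm, and its estimator is not explicit.

## 4. Application to support recovery

Let $\Gamma_p$ be the closure of $\{p>0\}$. The margin condition with exponent $\gamma>0$ requires
$$
\operatorname{vol}\big(\overline{\{0<p\le\varepsilon\}}\big)\le a_2\varepsilon^\gamma,\qquad0<\varepsilon\le a_1.\tag{4.1}
$$
For $\gamma\beta\le1$ and suitable $a_1,a_2$, Theorem 4.4 of PR bounds the minimax expected volume of the symmetric difference from below by $c\,n^{-\gamma\beta/(\beta+d)}$. Their Theorem 4.5 attains this up to $(\log n)^{2\gamma}$, for $\beta\le2$ and under a further complexity condition on $\Gamma_p$. Their Remark 4.6 asks whether the rate is optimal for $\beta>2$, and whether a plug-in rule attains it.

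Both answers are positive. Consider the estimator of Devroye and Wise (1980),
$$
\hat\Gamma_n=\bigcup_j\big(X_j+[-h,h]^d\big),\qquad h=n^{-1/(\beta+d)}.
$$
It is the plug-in rule for the uniform kernel with offset zero. Like the rule of PR, it uses the value of $\beta$.

**Theorem 4.1 (Support recovery).** *For all $\beta,\gamma>0$ and every $p\in\mathscr P^{\rm iso}(\beta,L)$ satisfying (4.1),*
$$
\mathbb E_p\operatorname{vol}\big(\hat\Gamma_n\,\Delta\,\Gamma_p\big)\le C(d,\beta,L,\gamma,a_1,a_2)\,n^{-\gamma\beta/(\beta+d)}.
$$

## 5. Lemmas and proofs

**Lemma 5.1.** *There are constants $M\ge1$ and $B\ge4$ such that, for $\beta\le\beta^*$, $p\in\mathscr P(\beta,L)$, $u,m>0$ and $0<h\le h_\beta(u)$:*

(i) *$\|p\|_\infty\le M$, and both $\|k_h*p-p\|_\infty$ and $\|K_{h,m}*p-p\|_\infty$ are at most $dL\kappa_0u$;*

(ii) *$p(y+z)\le\frac B2\big(p(y)+u+|z|^2\big)$ for all $y\in\mathbb R^d$ and $z\in Q(h_\beta(u))$.*

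*Proof.* (i) Convolution with $k_h$ is a product $A_1\cdots A_d$ of one-dimensional smoothing operators, each of norm at most $\kappa_0^{1/d}$ on $L^\infty$. The moment conditions give $\|A_ip-p\|_\infty\le\kappa_0^{1/d}Lh_i^{\beta_i}$. Telescoping proves the bound for $k_h$, and the bound passes to the mixture $K_{h,m}$. Taking $u=1$ and $h=(1,\dots,1)$ yields $p\le\kappa_0(1+dL)=:M$.

(ii) Let $f(s)=p(y+se_i)$. Its Taylor polynomial at $0$ has degree below $\ell$ and is bounded by $M+L$ on $[-1,1]$, so its coefficients are bounded by $C$. Since $f\ge0$ and the linear terms cancel,
$$
f(s)\le f(s)+f(-s)\le2f(0)+2L|s|^{\beta_i}+Cs^2,\qquad|s|\le1.
$$
Apply this to the $d$ coordinates in turn, using $|z_i|^{\beta_i}\le u$. $\square$

**Lemma 5.2.** *There is a constant $C_0\ge1$ such that the following holds for $\beta\le\beta^*$ and $p\in\mathscr P(\beta,L)$. If $m\ge p(t)\vee u$ and $nu^2V(h_\beta(u),m)\ge2\lambda$, then*
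$$
\mathbb P\big(|T(u,m)-p(t)|>C_0u\big)\le CN^{-r-1}.
$$

*Proof.* **The grid.** We have $|G_i|\le dN/\lambda$, so $|\mathcal G|\le(dN)^d$. Round each coordinate of $h_\beta(u)\le h_*(u)$ down to $G_i\cup\{0\}$, and call the result $h_0$. Each rounding removes a slab whose contribution to $V(\cdot,m)$ is less than $v/d$. Since $V(h_\beta(u),m)\ge2v$, we get $V(h_0,m)\ge v$. Thus $h_0\in\mathcal G$ and $h_0\le h_\beta(u)$.

**The set $\hat{\mathcal G}$.** For $g\in\mathcal G$, put $\sigma_g^2=\int w_g^2(y)p(t+y)\,dy$. We have
$$
\|w_g\|_\infty\le\frac1{vu},\qquad\int w_g^2(y)(m+|y|^2)\,dy=\frac1{V(g,m)}\le\frac1v.\tag{5.1}
$$
By Lemma 5.1(ii), $p(t+y)\le B(m+|y|^2)$ on $Q(h_0)$. Hence $\sigma_{h_0}^2\le B/v$.

The sum $S_g=\sum_j(vu)^2w_g^2(t-X_j)$ has independent terms in $[0,1]$ and mean $\lambda v\sigma_g^2$. Moreover, $g\in\hat{\mathcal G}$ exactly when $S_g\le2B\lambda$. Chernoff's bounds give
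$$
\mathbb P(h_0\notin\hat{\mathcal G})\le e^{-B\lambda/3},\qquad\mathbb P(g\in\hat{\mathcal G})\le e^{-B\lambda/2}\quad\text{if }\sigma_g^2>4B/v.
$$
Outside an event of probability at most $|\mathcal G|e^{-\lambda}$, we therefore have
$$
h_0\in\hat{\mathcal G}\subset\mathcal G_0:=\{g\in\mathcal G:\sigma_g^2\le4B/v\}.
$$

**Stochastic errors.** Let $g\in\mathcal G_0$. For $z\in Q(h_0)$, Lemma 5.1(ii) gives
$$
\sqrt{p(t+y)}\le\sqrt B\Big(\sqrt{p(t+y-z)}+\sqrt{m+|z|^2}\Big).
$$
Multiply by $w_{h_0}(z)w_g(y-z)$ and integrate over $z$. Young's inequality $\|f_1*f_2\|_2\le\|f_1\|_1\|f_2\|_2$ and (5.1) yield
$$
\big\|\sqrt{p(t+\cdot)}\;(w_{h_0}*w_g)\big\|_2\le\sqrt B\,\big(\sigma_g+v^{-1/2}\big)\le Cv^{-1/2}.
$$
Also $\|w_{h_0}*w_g\|_\infty\le1/(vu)$. By (3.2), the summands of $\hat p_g$ and of $\hat p_{h_0,g}$ have second moment at most $C/v$ and modulus at most $C/(vu)$. Bernstein's inequality shows that each of these estimators is within
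$$
C\Big(\sqrt{\frac{\lambda}{nv}}+\frac{\lambda}{nvu}\Big)=2Cu
$$
of its mean, except with probability $2e^{-\lambda}$. All these bounds and the inclusion above hold together, except with probability
$$
5|\mathcal G|e^{-\lambda}\le CN^{-r-1}.
$$

**Selection.** The difference of the means of $\hat p_{h_0,g}$ and $\hat p_g$ is $K_g*(K_{h_0}*p-p)(t)$. By Lemma 5.1(i), its modulus is at most $dL\kappa_0^2u$. On the good event it follows that $D(h_0)\le Cu$. Since $\hat p_{h,g}=\hat p_{g,h}$,
$$
|\hat p_{\hat h}-\hat p_{h_0}|\le|\hat p_{\hat h}-\hat p_{h_0,\hat h}|+|\hat p_{\hat h,h_0}-\hat p_{h_0}|\le D(h_0)+D(\hat h)\le2D(h_0).
$$
Finally, $|\hat p_{h_0}-p(t)|\le Cu$ by the stochastic bound and Lemma 5.1(i). $\square$

**Proof of Theorem 3.3.** Put $x=p(t)$ and omit this argument from $\psi_\beta$, $\psi_*$, $\tilde\psi_\beta$ and $\Lambda_\beta$. Let $C_1=8C_0+2$. Denote by $E_k$ the event that
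$$
|T(u_k,m)-x|\le C_0u_k\quad\text{for all powers of two }m\in[x+u_k,\ C_1(x+u_k)].
$$
The number of such $m$ is bounded by a constant.

We claim that $|\theta_k-x|\le C_0u_k$ on $E_1\cap\dots\cap E_k$. For $k=0$ this follows from $x\le M$. Suppose that $|\theta_{k-1}-x|\le2C_0u_k$. Then
$$
x+u_k\le\theta_{k-1}^++(2C_0+1)u_k\le x+(4C_0+1)u_k,
$$
so $m_k$ is one of the values covered by $E_k$. On $E_k$, the value $T(u_k,m_k)$ is within $C_0u_k$ of $x$ and hence within $3C_0u_k$ of $\theta_{k-1}$. It therefore equals $\theta_k$, which proves the claim.

The later steps move the estimate by at most $3C_0\sum_{j>k}u_j\le3C_0u_k$. Thus
$$
|\hat p_n(t)-x|\le4C_0u_k\quad\text{on }E_1\cap\dots\cap E_k,\qquad0\le k\le k_n.\tag{5.2}
$$

Now let $u=s\tilde\psi_\beta$ with $s\ge1$, and let $m\in[x+u,C_1(x+u)]$. By (2.2),
$$
N\ge nu^2V(h_\beta(u),m)\ge\frac{nI_\beta(u,x)}{C_1}\ge\frac{s\Lambda_\beta}{C_1}.\tag{5.3}
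$$
By (2.3), $u/\psi_*\le s\Lambda_\beta\psi_\beta/\psi_*\le se^{2\Lambda_\beta}$. The upper bound in (2.2) gives
$$
N\le nI_*(u,x)\le\big(se^{2\Lambda_\beta}\big)^{2+1/\bar\beta^*},\qquad\text{and so}\qquad\lambda\le C\Lambda_\beta(1+\log s).
$$
Comparing this with (5.3), we see that Lemma 5.2 applies whenever $s\ge s_0$, for a constant $s_0\ge2^d$. As $N\ge s/C_1$, we obtain
$$
\mathbb P(E_k^c)\le C(\tilde\psi_\beta/u_k)^{r+1}\qquad\text{if }u_k\ge s_0\tilde\psi_\beta.
$$
By (2.4), every such $k$ is at most $k_n$. Summing a geometric series in (5.2) yields
$$
\mathbb P\big(|\hat p_n(t)-x|>4C_0u_k\big)\le C(\tilde\psi_\beta/u_k)^{r+1}
$$
for these $k$. The error never exceeds $4C_0u_0$. Hence $\mathbb P(|\hat p_n(t)-x|>z\tilde\psi_\beta)\le Cz^{-r-1}$ for all $z>0$, and integration completes the proof. $\square$

Both lower bounds use the same pair of densities.

**Lemma 5.3.** *There is $\eta\in(0,1/2]$ such that, for $\beta\le\beta^*$, $0\le x\le\eta$ and $0<u\le1$, there exist $p\in\mathscr P(\beta^*,L)\cap\mathscr P(\beta,L)$ and $q\in\mathscr P(\beta,L)$ with*
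$$
q(t)=x,\qquad p(t)=x+\eta u,\qquad\chi^2:=\int\frac{(q-p)^2}p\le\frac14I_\beta(u,x).
$$

*Proof.* Take $t=0$ and $h=h_\beta(u)$. Fix smooth functions $\phi,\phi_0$ with values in $[0,1]$ such that $\phi$ is supported in $[-1,1]^d$ with $\phi(0)=1$, and $\phi_0$ is supported in $[-2,2]^d$ and equals one on $[-1,1]^d$. Fix also a smooth compactly supported density $f_0$ that vanishes on $[-2,2]^d$ and whose derivatives of orders $0,\dots,\ell$ are bounded by $L/8$. A dilation provides such an $f_0$. Set
$$
p(y)=\big(x+\eta u+\eta\|y\|_2^2\big)\phi_0(y)+\alpha f_0(y),\qquad q(y)=p(y)-\eta u\,\phi(y/h)+\delta f_0(y),
$$
where $\alpha$ and $\delta$ make both integrals equal to one. For small $\eta$ both functions are nonnegative, $\alpha\ge1/2$, and $\alpha+\delta\le1$.

If the derivatives of a function up to order $\ell$ are bounded by $a$, its Taylor remainder of degree $k=\lfloor\beta_i\rfloor$ is at most $2a\min(|s|^k,|s|^{k+1})\le2a|s|^{\beta_i}$. So, for all exponents up to $\beta^*$, the multiples of $f_0$ have Hölder constant at most $L/4$, and the first summand of $p$ has Hölder constant at most $C\eta$. Since $h_i^{\beta_i}=u$, the function $\eta u\,\phi(\cdot/h)$ has $\beta$-Hölder constant at most $C\eta$. The class memberships follow for small $\eta$.

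On $Q(h)$ we have $p\ge\eta(x+u+|y|^2)$. Moreover, $\delta\le\eta u\operatorname{vol}Q(h)$ and $I_\beta(u,x)\ge u^2\operatorname{vol}Q(h)/3$. Therefore
$$
\chi^2\le\eta I_\beta(u,x)+\delta^2/\alpha\le(\eta+6\cdot2^d\eta^2)\,I_\beta(u,x).\qquad\square
$$

For any two densities with $\Delta=p(t)-q(t)>0$ and any estimator $T$,
$$
\mathbb E_q|T-q(t)|\le\frac\Delta4\quad\Longrightarrow\quad\mathbb E_p|T-p(t)|\ge\frac\Delta8e^{-n\chi^2}.\tag{5.4}
$$
Indeed, the event $E=\{T\le q(t)+\Delta/2\}$ then has $\mathbb P_q(E)\ge1/2$, and the Cauchy–Schwarz inequality gives $\mathbb P_q(E)^2\le(1+\chi^2)^n\mathbb P_p(E)$.

**Proof of Theorem 3.1.** Take $\beta^*=\beta$. For the upper bound, use the better of $\hat p_n(t)$ and the constant zero.

For $x\le\eta$, apply Lemma 5.3 at the value $x/2$ with $u=x\wedge\psi_\beta(x/2)$. Both densities have values in $[x/2,x]$ at $t$, and $n\chi^2\le1/4$. By (2.3), $u\ge(x\wedge\psi_\beta(x))/2$. The lower bound follows from (5.4) and Jensen's inequality.

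For $x>\eta$, continuity and translation invariance provide $p_0\in\mathscr P(\beta,L)$ with $p_0(t)=3x/4$. Take the pair $p,q$ just used for $x=\eta$, and replace it by $(3p_0+p)/4$ and $(3p_0+q)/4$. These densities lie in the class, and their values at $t$ lie in $[x/2,x]$. By convexity, $\chi^2$ has not increased. By (2.3) and $x\le M$, their difference at $t$ is at least $c(x\wedge\psi_\beta(x))$. Apply (5.4) again. $\square$

**Proof of Theorem 3.4.** Let $u=\tilde\psi_\beta(x)$ and $\psi_*=\psi_*(x)\le u$. Since $I_\beta(1,x)\ge2^d/3$ and $\Lambda_\beta(x)\le C\log n$, we have $u\le1$ for $n\ge n_0$. Take $p,q$ from Lemma 5.3, so that $n\chi^2\le\Lambda_\beta(x)/4$. If $\mathbb E_q|T-x|\le\eta u/4$, then (5.4) gives
$$
\mathbb E_p|T-p(t)|\ge c\,u\,\big(\psi_\beta(x)/\psi_*\big)^{-1/4}.\tag{5.5}
$$
Put $z=\sqrt{3u\psi_*}\in[\psi_*,2u]$. Then $p(t)+z\le x+3u$, and
$$
I_*(z,p(t))\ge z^2V\big(h_*(\psi_*),x+3u\big)\ge\frac{z^2}{\psi_*^2}\cdot\frac{x+\psi_*}{x+3u}\cdot\frac1n\ge\frac1n.
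$$
Hence $\psi_*(p(t))\le z$. Divide (5.5) by $z$ and use $u\ge\psi_\beta(x)$. $\square$

**Proof of Proposition 3.2.** Integrate (3.1) over $y$. The range $s\le\sqrt m$ contributes at most a constant times the range $\sqrt m\le s\le2\sqrt m$. Thus
$$
V(h,m)\asymp\int_{\sqrt m}^\infty s^{-3}\prod_i(h_i\wedge s)\,ds.
$$
Splitting the integral at $h_1,h_2,h_3$ gives (i).

By (2.2), it suffices in (ii) and (iii) to check that $I_\beta\asymp\varepsilon$ at the stated value of $u$, which is bounded by a constant. In (ii), $|y|^2\le u$ on $Q(h_\beta(u))$, so $I_\beta\asymp u^{2+1/\bar\beta}/(x+u)$.

In (iii), put $h=u^{1/b}$ and $m=x+u$. By (i),
$$
I_\beta/u^2\asymp\begin{cases}(h/m)\wedge m^{-1/2},&d=1,\\ \log(1+h^2/m),&d=2,\\ (h^d/m)\wedge h^{d-2},&d\ge3.\end{cases}
$$
For $d\ne2$, use $1/m\asymp(1/x)\wedge(1/u)$. Then $I_\beta$ is comparable to a minimum of powers of $u$, and $\rho_\beta$ to the largest of the corresponding solutions. The solution $\varepsilon^{b/(b+d)}$ is dominated because $b>2$, and the others are those stated.

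For $d=2$ and $x\ge\varepsilon^{1/b}$, the value $u=(x\varepsilon)^{b/(2b+2)}$ dominates. It satisfies $h^2\le x$ and $m\asymp x$, so $I_\beta\asymp u^2h^2/x=\varepsilon$. For $x<\varepsilon^{1/b}$, we have $R\ge1/2$ and
$$
(x\varepsilon)^{b/(2b+2)}\le\sqrt\varepsilon\,R^{-b/(2b+2)}\le C\rho^\circ.
$$
At $u=\rho^\circ$, the ratio $h^2/m$ lies between $R\log^{-1/b}(e+R)$ and $R\log^{1/2}(e+R)$. So again $I_\beta\asymp\varepsilon$. $\square$

**Proof of Theorem 3.6.** (ii) For $s\ge1$, replacing $q'$ by $q+(q'-q)/s$ divides $H^2(q,q')$ by at least $s$, by convexity. Hence
$$
\Omega_\beta(p,s\varepsilon)\le s\,\Omega_\beta(p,\varepsilon).\tag{5.6}
$$
The lower bound is Le Cam's two-point bound [Tsybakov (2009), Theorem 2.2].

(i) We use the following theorem [Birgé (1984); Le Cam (1986), Section 16.4]. If two convex sets of densities satisfy $H^2\ge\varepsilon$ for all pairs, there is a test between them, based on $n$ observations, with both error probabilities at most $3e^{-n\varepsilon/2}$. Estimation by such tests follows Birgé (2006); see also Juditsky and Nemirovski (2009).

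Let $\mathscr Q_\beta=\bigcap_{\beta'\le\beta}\mathscr P^{\rm iso}(\beta',L')$. These sets are convex and decrease with $\beta$. By (3.4), $\mathscr Q_\beta$ contains $\mathscr P^{\rm iso}(\beta,L)$.

For each $k\le\lfloor\beta^*\rfloor$, partition the bounded range of the derivatives at $t$ of order at most $k$ by the grid of half-open cubes of side $1/n$. Call these cubes cells of order $k$. There are at most $n^C$ cells. For a cell $J$ of order $\lfloor\beta\rfloor$, let $\mathscr Q_\beta(J)$ be the convex set of $q\in\mathscr Q_\beta$ with $J_\beta(q)\in J$.

Put $\varepsilon=C_2\log n/n$. For distinct cells $J,J'$ of order $k$, let $S(J,J')$ be the set of $\beta$ with $\lfloor\beta\rfloor=k$ such that $H^2\ge\varepsilon$ on $\mathscr Q_\beta(J)\times\mathscr Q_\beta(J')$. By nesting, the two sets
$$
\bigcup_{\beta\in S(J,J')}\mathscr Q_\beta(J)\qquad\text{and}\qquad\bigcup_{\beta\in S(J,J')}\mathscr Q_\beta(J')
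$$
are convex, and $H^2\ge\varepsilon$ between them. Fix one test between them for each unordered pair of cells.

Say that a cell $J$ of order $\lfloor\beta\rfloor$ *survives at $\beta$* if $\mathscr Q_\beta(J)\neq\emptyset$ and $J$ wins against every $J'$ with $\beta\in S(J,J')$. For a cell $J_0$ of order zero, let $U(J_0)$ be the set of $\beta$ such that, at every $\beta'\le\beta$, some cell that projects onto $J_0$ survives. The sets $U(J_0)$ are initial segments of $(0,\beta^*]$, so one of them, say $U(\hat J_0)$, is largest. Let $\check p_n(t)$ be the midpoint of $\hat J_0$. It is a function of finitely many tests, and thus measurable.

Choose $C_2$ large. With probability at least $1-Cn^{-r}$, every test in which $p$ belongs to one of the two hypotheses decides correctly. Then the cell of $p$ survives at every $\beta'\le\beta$, and so $\beta\in U(\hat J_0)$. Hence some cell $J'$ projecting onto $\hat J_0$ survives at $\beta$, as does the cell $J$ of $p$. Either $J'=J$, or $\beta\notin S(J,J')$, because the two cells cannot both win their test. In both cases there are $q\in\mathscr Q_\beta(J)$ and $q'\in\mathscr Q_\beta(J')$ with $H^2(q,q')\le\varepsilon$. Therefore
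$$
|\check p_n(t)-p(t)|\le\Omega_\beta(p,\varepsilon)+2/n.
$$
On the exceptional event the error is bounded by a constant. Now apply (5.6).

(iii) Let $x=p(t)$, let $u\ge1/n$ be the expression in brackets, and let $h=(u\wedge1)^{1/\beta}$. Take $q,q'$ as in the definition of $\Omega_\beta(p,\varepsilon)$. Taylor's formula and $x^{1-a}u^a\le x+u$, valid for $0\le a\le1$, give $q\le C_F(x+u)$ on $t+[-h,h]^d$. Use Lemma 5.1(i) with the constant $L'$, and the inequality
$$
|q-q'|\le2\sqrt q\,|\sqrt q-\sqrt{q'}|+(\sqrt q-\sqrt{q'})^2.
$$
They give
$$
|q(t)-q'(t)|\le Cu+Ch^{-d}\int_{t+[-h,h]^d}|q-q'|\le C_F\Big(u+\sqrt{\frac{\varepsilon(x+u)}{h^d}}+\frac\varepsilon{h^d}\Big)\le C_Fu.\qquad\square
$$

**Proof of Theorem 4.1.** Write $\Gamma=\Gamma_p$ and $Q=[-h,h]^d$, and note that $nh^{d+\beta}=1$. Constants may depend on all the parameters in the theorem. By continuity, $\Gamma\cap\{p\le\varepsilon\}$ lies in the closure of $\{0<p\le\varepsilon\}$. Also $\operatorname{vol}\Gamma\le a_2a_1^\gamma+1/a_1$. Thus
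$$
\operatorname{vol}\big(\Gamma\cap\{p\le\varepsilon\}\big)\le C\varepsilon^\gamma\qquad\text{for all }\varepsilon>0.\tag{5.7}
$$
All derivatives of $p$ vanish on the open set $\Gamma^c$. Hence $p(y)\le Ch^\beta$ whenever $y+Q$ meets $\Gamma^c$. By (5.7),
$$
\mathbb E\operatorname{vol}(\hat\Gamma_n\setminus\Gamma)\le n\int p(y)\operatorname{vol}\big((y+Q)\setminus\Gamma\big)\,dy\le Cnh^d\,h^\beta\,h^{\beta\gamma}=Ch^{\beta\gamma}.
$$
For the other half, Lemma 5.1(i) gives $p(y)\le\kappa_0(2h)^{-d}\,\mathbb P(X_1\in y+Q)+Ch^\beta$. Consequently,
$$
\mathbb P(y\notin\hat\Gamma_n)\le\exp\big(-n\,\mathbb P(X_1\in y+Q)\big)\le C\exp\big(-c\,p(y)/h^\beta\big).
$$
Splitting $\Gamma$ according to the integer part of $p/h^\beta$ and using (5.7), we obtain
$$
\mathbb E\operatorname{vol}(\Gamma\setminus\hat\Gamma_n)\le C\sum_{j\ge0}e^{-cj}\big((j+1)h^\beta\big)^\gamma\le Ch^{\beta\gamma}.\qquad\square
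$$
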